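\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}

\newcommand{\bP}{{\mathbb P}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
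\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\eu}[1]{\langle #1 \rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Gromov-Witten varieties of Grassmannians]{Birational structure
  of Gromov-Witten varieties of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14N35; Secondary 14E08, 14E30, 14M15, 14M22,
  16G20}

\begin{abstract}
  A Gromov-Witten variety of a Grassmannian parametrizes the rational
  curves of a given degree that send fixed marked points to general
  Schubert varieties.  The sheaf Euler characteristics of these
  varieties define quantum $K$-theory.  We determine their birational
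  structure, in every degree and for any number of points.  Each
  Gromov-Witten variety is fibered in stably rational varieties over
  another one, which has positive geometric genus.  It follows that a
  Gromov-Witten variety is uniruled if and only if its geometric genus
  is zero, and stably rational if and only if its structure sheaf has
  the cohomology of a point.  We also prove that a Gromov-Witten
  variety that is not uniruled has a good minimal model, and that the
  fibers of its Iitaka fibration have models with trivial canonical
  bundle.  The proofs use general sheaves on a weighted projective line
  and mutations of semiorthogonal decompositions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to describe the maximal rationally
connected fibration and the Iitaka fibration of the Gromov-Witten
varieties of a Grassmannian.

Given three Schubert varieties in general position in a homogeneous
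space $X=G/P$, the stable maps of genus zero and degree $d$ that send
three marked points to them form a \emph{Gromov-Witten variety}.  Its
sheaf Euler characteristic is a $K$-theoretic Gromov-Witten invariant.
Buch, Chaput, Mihalcea, and Perrin \cite{bcmp:finiteness} proved that
cominuscule quantum $K$-theory is finite by showing that certain
varieties of this kind are rationally connected, which forces their
structure sheaves to have no higher cohomology.  Finiteness
\cite{act,kato} and positivity \cite{bcmp:positivity} of quantum
$K$-theory are now known for all $G/P$.

Less is known about the Gromov-Witten varieties themselves.  Lee and
Pandharipande \cite{lee.pandharipande} asked which of them are rational.
Those defined by two Schubert varieties are empty or unirational
\cite{bcmp:finiteness}.  Those defined by three general points of a
cominuscule variety are empty or rational
\cite{buch.mihalcea,chaput.perrin}.  For Grassmannians, Buch and
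Mihalcea \cite{buch.mihalcea} proved rationality in large degrees and
found non-rational examples of positive dimension.  In the case of
Grassmannians we will show that the implication used in
\cite{bcmp:finiteness} can be reversed: the cohomology of the structure
sheaf is the only obstruction to rational connectedness.  We will also
describe what happens when this obstruction is present.

Let $X=\Gr(k,n)$.  Fix distinct points $x_1,\dots,x_s\in\bP^1$ and $s$
general complete flags in $\C^n$, and let $\Omega_i\subset X$ be a
Schubert variety for the $i$-th flag.  From now on, a
\emph{Gromov-Witten variety} of $X$ means a non-singular projective
model $M$ of
\[
\{\, f:\bP^1\to X \mid \deg f=d \text{ and } f(x_i)\in\Omega_i
\text{ for } 1\le i\le s \,\}.
\]
We always assume that this set is not empty.  The variety $M$ has pure
dimension, but it can be disconnected.  For $s=3$ it is birational to
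the variety of stable maps considered above.  The latter has rational
singularities \cite[Cor.~3.1]{bcmp:finiteness}, so the two structure
sheaves have the same cohomology.  For $d=0$ we obtain the intersection
$\Omega_1\cap\dots\cap\Omega_s$.

\begin{thm1}\label{thm:mrc}
  Let $M$ be a Gromov-Witten variety of $\Gr(k,n)$.  There is a
  Gromov-Witten variety $M'$ of some Grassmannian $\Gr(k',n)$, defined
  by the same points and flags, and a dominant rational map
  $M\dashrightarrow M'$, such that

  {\rm(a)} the fiber over each generic point of $M'$ is stably rational
  over the residue field of this point, and

  {\rm(b)} each component of $M'$ has positive geometric genus.
\end{thm1}

\begin{cor1}\label{cor:criteria}
  Let $M$ be a Gromov-Witten variety of a Grassmannian.

  {\rm(a)} The dimension of the maximal rationally connected quotient of
  $M$ is the largest integer $i$ for which $H^i(M,\cO_M)\ne0$.

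  {\rm(b)} $M$ is uniruled if and only if $H^0(M,\omega_M)=0$.

  {\rm(c)} $M$ is stably rational if and only if it is rationally
  connected, if and only if $H^0(M,\cO_M)=\C$ and $H^i(M,\cO_M)=0$ for
  all $i>0$.
\end{cor1}

No pluricanonical forms are needed in these criteria.  In particular, no
Gromov-Witten variety behaves like an Enriques surface or a Godeaux
surface.  Our second theorem concerns the base $M'$ of the fibration.

\begin{thm1}\label{thm:iitaka}
  Let $M$ be a Gromov-Witten variety of a Grassmannian that is not
  uniruled.  Then each component of $M$ has a good minimal model.  The
  general fiber of its Iitaka fibration is birational to a projective
  variety with canonical singularities and trivial canonical bundle.
\end{thm1}

We do not decide whether stable rationality can be improved to
rationality.  For $s>3$ our marked points are fixed, while the question
of Lee and Pandharipande also allows them to move.  The statements about
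stable rationality fail for Lagrangian Grassmannians, see
Remark~\ref{rmk:lagrangian}.

As in Belkale's work on the quantum Horn problem \cite{belkale}, we
regard the flags as a parabolic bundle $V$, so that $M$ becomes
birational to a variety of subsheaves $S\subset V$.  Parabolic sheaves
form a hereditary category.  We can therefore use the methods of Kac
\cite{kac} and Schofield \cite{schofield:general} for general
representations of quivers, as well as the determinantal semi-invariants
of Schofield \cite{schofield:semi} and Derksen and Weyman \cite{dw}.
Our fibrations are in the spirit of Schofield's birational
classification of quiver moduli \cite{schofield:birational}.

The main step is Proposition~\ref{prop:dichotomy}.  Any semiorthogonal
decomposition of the derived category writes the canonical class of $M$
as a sum of two terms.  We look for a decomposition for which one term
has a determinantal section built from $S$, and the other has one built
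from $V/S$.  If a section is missing, we show that either the
decomposition can be mutated to a smaller one, or $M$ has a fibration
with stably rational fibers of positive dimension.  To prove
Theorem~\ref{thm:iitaka} we restrict to fibers of the resulting
pluricanonical maps, apply a birational transformation coming from Serre
duality, and finish with geometric invariant theory.

Section~\ref{sec:general} contains the required facts about general
sheaves, and section~\ref{sec:fibrations} constructs stably rational
fibrations.  Theorem~\ref{thm:mrc} is proved in
section~\ref{sec:forms}, and Theorem~\ref{thm:iitaka} in
section~\ref{sec:minimal}.

\section{General sheaves on a weighted projective line}\label{sec:general}

We work over $\C$ and assume that $n\ge2$.  Let $\bX$ be the orbifold
obtained from $\bP^1$ by taking $n$-th roots of the points
$x_1,\dots,x_s$, and let $\cA$ be its category of coherent sheaves.  We
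recall some facts from \cite{geigle.lenzing}.  The category $\cA$ is
noetherian, its Hom and Ext spaces have finite dimension, and
$\Ext^i=0$ for $i\ge2$.  Thus $\Ext=\Ext^1$ is right exact in both
arguments, and every object of $D^b(\cA)$ is the sum of its shifted
cohomology sheaves.  The autoequivalence $\tau=-\otimes\omega_\bX$
satisfies Serre duality, $\Ext(A,B)^*=\Hom(B,\tau A)$.  There is a
tilting vector bundle $T$, and the classes of its indecomposable
summands $T^{(i)}$ form a basis of the Grothendieck group $K(\cA)$.

The Euler form $\eu{A,B}=\dim\Hom(A,B)-\dim\Ext(A,B)$ on $K(\cA)$
satisfies $\eu{a,\tau b}=-\eu{b,a}$.  If $\delta$ is the class of an
ordinary point, then $\eu{a,\delta}=\rk a=-\eu{\delta,a}$.  Each point
$x_i$ supports $n$ simple sheaves, whose classes add up to $\delta$.  A
class is \emph{effective} if it is the class of a sheaf, possibly zero.
Non-zero sheaves have non-zero classes.  Any class of rank zero becomes
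effective after adding a multiple of $\delta$, and it follows that every
class of positive rank is effective.  Vector bundles of a given rank
have finitely many classes modulo $\Z\delta$.

A sheaf $R$ is a \emph{brick} if $\End(R)=\C$, and it is
\emph{exceptional} if in addition $\Ext(R,R)=0$.  If $R$ is a brick,
then
\begin{equation}\label{eqn:brick}
  \eu{R/K,K}<0 \quad\text{for all subsheaves } 0\ne K\subsetneq R,
\end{equation}
because $\Hom(R/K,K)=0$ and $K$ is not a direct summand.

\subsection{Stacks of sheaves}

Let $\cM_a$ be the stack of sheaves of an effective class $a$.

\begin{lemma}\label{lem:present}
  The sheaves $F$ of class $a$ with $\Ext(T,F)=0$ have resolutions
  $0\to T_1\to T_0\to F\to0$, where $T_0$ and $T_1$ are direct sums of
  the bundles $T^{(i)}$ that depend only on $a$.  These sheaves form a
  stack $[U/H]$, where $U\subset\Hom(T_1,T_0)$ is open and $H$ is the
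  group of units of a finite dimensional algebra.  The stack $\cM_a$ is
  smooth and irreducible of dimension $-\eu{a,a}$.
\end{lemma}
\begin{proof}
  Set $T_0=\bigoplus T^{(i)}\otimes\Hom(T^{(i)},F)$.  The cokernel $C$
  of $T_0\to F$ satisfies $\RHom(T,C)=0$, so it is zero.  The kernel
  $T_1$ satisfies $\Ext(T,T_1)=0$.  Repeating the construction gives
  $0\to T_2\to T_0'\to T_1\to0$ with $\Ext(T,T_2)=0$.  This sequence
  splits, since $\Ext(T_1,T_2)$ is a quotient of $\Ext(T_0,T_2)=0$.
  Hence $T_1$ is a sum of the $T^{(i)}$, with multiplicities determined
  by its class.  Let $U$ parametrize $F$ together with bases of the
  spaces $\Hom(T^{(i)},F)$ and an identification of the kernel with
  $T_1$.  This gives the presentation, with
  $H=\Aut(T_1)\times\prod\GL(\eu{T^{(i)},a})$.  Any two points of
  $\cM_a$ lie in such an open substack, after $T$ is twisted by a
  sufficiently negative line bundle.  The dimension is computed by the
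  tangent complex $\RHom(F,F)[1]$.
\end{proof}

Let $\hom(a,b)$ and $\ext(a,b)$ be the minimal dimensions of $\Hom(A,B)$
and $\Ext(A,B)$ on $\cM_a\times\cM_b$.  Let $\cE(a_1,\dots,a_r)$ be the
stack of filtered sheaves $0=F_0\subset\dots\subset F_r$ with
$[F_i/F_{i-1}]=a_i$.  It is an iterated vector bundle stack over
$\prod\cM_{a_i}$, so it is smooth and irreducible.  Its map to $\cM_a$,
where $a=\sum a_i$, is projective, and
\[
\dim\cE(a_1,\dots,a_r)=\dim\cM_a+\sum_{i<j}\eu{a_i,a_j}.
\]
The map that forgets $F_i$ is the base change of
$\cE(a_i,a_{i+1})\to\cM_{a_i+a_{i+1}}$ along a smooth map.  The fiber of
$\cE(a,b)\to\cM_{a+b}$ over $V$ is the scheme $\Gr_a(V)$ of subsheaves
of class $a$.  When $V$ is general, any given dense open substack of
$\cE(a,b)$ meets $\Gr_a(V)$ in a dense subset.  As usual, \emph{very
  general} means outside countably many proper closed substacks.

\begin{lemma}\label{lem:sub}
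  {\rm(a)} The map $\cE(a,b)\to\cM_{a+b}$ is surjective if and only if
  $\ext(a,b)=0$.  In this case, for general $V$, the scheme $\Gr_a(V)$
  is smooth of pure dimension $\eu{a,b}$, and at each point $S$ its
  tangent space is $\Hom(S,V/S)=\RHom(S,V/S)$.

  {\rm(b)} Let $F$ be a very general sheaf and let
  $I\subset K\subset F$ be any subsheaves.  Then $\Ext(I,F/I)=0$, and
  the map $\Hom(I,F/I)\oplus\Hom(K,F/K)\to\Hom(I,F/K)$ is surjective.
\end{lemma}
\begin{proof}
  The cokernel of the differential of $\cE(a_1,\dots,a_r)\to\cM_a$ is
  $H^1(C)$, where $C$ is the quotient of $\RHom(F,F)$ by its filtration
  preserving part.  For a filtration $I\subset F$ we have
  $C=\RHom(I,F/I)$.  For $I\subset K\subset F$, the complex $C$ is the
  fiber of $\RHom(I,F/I)\oplus\RHom(K,F/K)\to\RHom(I,F/K)$.  Both parts
  now follow from properness and generic smoothness.
\end{proof}

Suppose that $S$ is very general and that $S_0\subset S$ satisfies
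$\Hom(S_0,S/S_0)=0$.  Then $\eu{S_0,S/S_0}=0$, so the map
$\cE([S_0],[S/S_0])\to\cM_{[S]}$ is generically finite.  Therefore
$S_0\subset S$ is a very general point of its source, and in particular
$S_0$ and $S/S_0$ are very general.  We call $S_0$ \emph{canonical} if
this map is birational.  Since the source is irreducible, monodromy
permutes the points of the fiber transitively.  Hence $S_0$ is canonical
whenever it is intrinsically determined by $S$, possibly with the help
of an auxiliary sheaf chosen independently of $S$.

\subsection{Morphisms and direct summands}

The next three lemmas adapt results of Kac \cite{kac} and Schofield
\cite{schofield:general} about quivers.

\begin{lemma}\label{lem:maps}
  The stack of morphisms $A\to B$, where $A$, $B$, the kernel, and the
  cokernel have classes $a$, $b$, $\kappa$, and $\lambda$, is empty or
  has dimension
  \[
  \dim(\cM_a\times\cM_b)+\eu{a,b}-\eu{\kappa,\lambda}.
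  \]
  For a general morphism between general sheaves we have
  $\ext(a,b)=-\eu{\kappa,\lambda}$.
\end{lemma}
\begin{proof}
  The stack is $\cE(\kappa,\iota)\times_{\cM_\iota}\cE(\iota,\lambda)$
  with $\iota=a-\kappa$, which gives its dimension.  For the general
  morphism this dimension is also $\dim(\cM_a\times\cM_b)+\hom(a,b)$.
\end{proof}

\begin{lemma}\label{lem:summands}
  Let $F\ne0$ be a very general sheaf, and write $F=\bigoplus R_i$ with
  $R_i$ indecomposable.  Then each $R_i$ is a brick, and
  $\Ext(R_i,R_j)=0$ for $i\ne j$.  Among the classes $[R_i]$ there is a
  class $\rho$ such that $\Hom(R_j,R_i)=0$ whenever
  $[R_i]=\rho\ne[R_j]$.
\end{lemma}
\begin{proof}
  The vanishing of $\Ext$ follows from Lemma~\ref{lem:sub}(b).  If $R_i$
  is not a brick, it has an endomorphism $u\ne0$ with $u^2=0$.  Extend
  $u$ by zero to $F$, and let $I\subset K$ be its image and kernel, so
  that $F/K\cong I$.  We have $\Ext(K,I)=0$, hence $\Ext(I,I)=0$.  Every
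  map $I\to F/I$ therefore lifts to $F$, and every map $K\to I$ extends
  to $F$.  By Lemma~\ref{lem:sub}(b) we can write
  $\mathrm{id}_I=u\circ v+v'|_I$ with $v:I\to F$ and $v':F\to I$.  Both
  terms factor through $R_i$, so $I$ is a direct summand of
  $R_i\oplus R_i$.  This is impossible by the Krull-Schmidt theorem, as
  $0\ne I\subsetneq R_i$.

  By the lemma of Happel and Ringel \cite[Lemma~4.1]{happel.ringel},
  whose proof works in any hereditary category, a non-zero map $A\to B$
  of indecomposable objects with $\Ext(B,A)=0$ is injective or
  surjective.  This applies to all non-zero maps among the $R_i$.  A
  non-invertible surjection followed by a non-invertible injection is
  non-zero and has neither property.  So an oriented cycle of non-zero
  non-invertible maps would consist only of injections or only of
  surjections, which is absurd.  It follows that some $R_i$ receives no
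  such map.  Set $\rho=[R_i]$.  If $[R_j]\ne\rho$ then
  $\eu{R_j,\rho}=0$, and the last claim follows.
\end{proof}

\begin{defn}
  An \emph{orthogonal pair} $(\cC,\cW)$ consists of the sheaves in the
  two components of a semiorthogonal decomposition of $D^b(\cA)$ into
  admissible subcategories, ordered so that $\RHom(\cC,\cW)=0$.  For a
  class $a$ we write $a\in\cC$ if $a$ is the class of a sheaf in $\cC$.
\end{defn}

Both $\cC$ and $\cW$ are closed under kernels, cokernels, and
extensions, and $K(\cA)=K(\cC)\oplus K(\cW)$.  Membership in either is
an open condition, since each component is the orthogonal of a
projection of $T$.  If $a\in\cC$ and $b\in\cW$, then
$\cE(a,b)\to\cM_{a+b}$ is birational.  We use two standard mutations
\cite{bondal.kapranov}.  First, $(\cW,\tau\cC)$ is an orthogonal pair.
Second, if $R\in\cC$ is exceptional, then there is an orthogonal pair
$(\cC^+,\cW^+)$, where $\cC^+=\{C\in\cC\mid\RHom(C,R)=0\}$ and $\cW^+$
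is generated by $\cW$ and $R$.

\begin{lemma}\label{lem:quotient}
  Let $(\cC,\cW)$ be an orthogonal pair, and let $(A,S)$ be a very
  general pair of sheaves with classes $a,b\in\cC$.  There is a largest
  subsheaf $S_0\subset S$ in $\cC$ with $\Ext(A,S_0)=0$, and it is
  canonical.  The quotient $F=S/S_0$ satisfies $\Hom(A,F)=0$, and
  $\Ext(A,Z)\ne0$ for each non-zero subsheaf $Z\subset F$ in $\cC$.
\end{lemma}
\begin{proof}
  The sheaves $Z\in\cC$ with $\Ext(A,Z)=0$ are closed under extensions
  and under quotients in $\cC$.  As $S$ is noetherian, this proves
  everything except $\Hom(A,F)=0$.

  Let $\kappa,\lambda\in\cC$ be the classes of the kernel and cokernel
  of a general map $A\to S$.  Every sheaf of class $a$ has a subsheaf of
  class $\kappa$, and every sheaf of class $b$ has a quotient of class
  $\lambda$.  By Lemma~\ref{lem:maps} we obtain
  \[
  \ext(a,b)\ge\ext(a,\lambda)\ge\ext(\kappa,\lambda)\ge
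  -\eu{\kappa,\lambda}=\ext(a,b).
  \]
  Replace $b$ by $\lambda$ and repeat until the general map is zero.
  This process stops, since the successive classes are realized by a
  chain of quotients of $S$.  We obtain a class $f$ with $f\in\cC$,
  $b-f\in\cC$, $\ext(b-f,f)=0$, and $\ext(a,b)=-\eu{a,f}$.  Choose
  $S_1\subset S$ in $\cC$ with $[S/S_1]=f$.  As $\Ext(A,S/S_1)$ is a
  quotient of $\Ext(A,S)$, these two spaces must be equal, and
  $\Hom(A,S/S_1)=0$.  It follows that $\Ext(A,S_1)=0$, so
  $S_1\subset S_0$.  Finally $\Ext(A,S_0/S_1)=0$ gives $\Hom(A,F)=0$.
\end{proof}

\begin{remark}\label{rmk:dual}
  We will also use the \emph{duals} of our statements, obtained by
  reversing arrows and replacing $\tau$ with $\tau^{-1}$.  The only
  arguments that do not dualize formally are the two uses of the
  noetherian property in Lemma~\ref{lem:quotient}.  The dual of this
  lemma holds when $\rk A>0$.  Indeed, let $E_1\supsetneq
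  E_2\supsetneq\cdots$ be an infinite chain of sheaves.  Their ranks and
  torsion subsheaves stabilize, so their classes take finitely many
  values modulo $\Z\delta$, and therefore $\eu{E_j,A}\to\infty$.  But
  $\eu{E_j,A}$ is bounded above along both chains in the dual proof.
  For the first chain this holds because $\Ext(E_1/E_j,A)=0$.  For the
  second, once the rank is constant, all maps from a general sheaf of
  class $[E_j]$ to $A$ land in the torsion of $A$, so $\hom([E_j],a)$ is
  bounded.
\end{remark}

\section{Stably rational fibrations}\label{sec:fibrations}

A dominant representable map $\cY\to\cB$ of smooth irreducible stacks
will be called \emph{stably rational} if, for every smooth map
$U\to\cB$ from an irreducible variety, the generic fiber of
$\cY\times_\cB U\to U$ is stably rational over $\C(U)$.  This notion
extends to rational maps, and it is preserved by composition and by
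smooth base change.

\begin{prop}\label{prop:criterion}
  Let $0\to F\to V\to Q\to0$ be an exact sequence of sheaves, let
  $F\subset G$ be an inclusion, and let $Q'$ be the pushout of $V$ and
  $G$ along $F$.  If $\Ext(G,Q')=0$, then the map
  $\cE([F],[Q])\to\cM_{[V]}$ is stably rational.
\end{prop}
\begin{proof}
  Call a map of stacks \emph{elementary} if it is a dense open
  immersion, a torsor under a vector bundle, or a torsor under the unit
  group of a finite dimensional algebra.  Call two stacks over $\cB$
  \emph{equivalent} if they are joined by a chain of elementary maps
  over $\cB$, in either direction.  Over a variety these torsors are
  Zariski locally trivial with rational fibers.  By taking fiber
  products along the chain, we see that equivalent varieties over a
  variety $U$ are stably birational over $U$.  Lemma~\ref{lem:present}
  shows that $\cM_a$ is equivalent to a point.  Since $\cE(a,b)$ is a
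  vector bundle stack over $\cM_a\times\cM_b$, it is equivalent to
  $\cM_a$ over $\cM_a$.

  Set $f=[F]$, $\gamma=[Q]$, and $h=[G/F]$, and consider the irreducible
  stack
  \[
  \cZ=\cE(f,\gamma)\times_{\cM_f}\cE(f,h)
  \]
  of all diagrams $V\supset F\subset G$ with these classes.  Over
  $\cM_{f+\gamma}$ it is equivalent to $\cE(f,\gamma)$.  Such a diagram
  is the same as an inclusion $V\subset Q'$ with quotient of class $h$,
  together with an injection $G\to Q'$ such that $G\to Q'/V$ is
  surjective.  The open substack of $\cZ$ where $\Ext(G,Q')=0$ is not
  empty by assumption.  It is open in the vector bundle with fibers
  $\Hom(G,Q')$ over an open substack of
  $\cE(f+\gamma,h)\times\cM_{f+h}$.  Hence $\cZ$ is also equivalent to
  $\cM_{f+\gamma}$.
\end{proof}

\begin{cor}\label{cor:reduction}
  Assume that the very general sheaf of class $\beta$ has a canonical
  subsheaf with quotient of class $f$, and that
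  $\cE(f,\gamma)\to\cM_{f+\gamma}$ is stably rational.  Then there is a
  stably rational map
  $\cE(\beta,\gamma)\dashrightarrow\cE(\beta-f,f+\gamma)$ over
  $\cM_{\beta+\gamma}$, of relative dimension $\eu{f,\gamma}$.
\end{cor}
\begin{proof}
  The stack $\cE(\beta-f,f,\gamma)$ maps birationally to
  $\cE(\beta,\gamma)$.  Its map to $\cE(\beta-f,f+\gamma)$ is a smooth
  base change of $\cE(f,\gamma)\to\cM_{f+\gamma}$.
\end{proof}

A map obtained from Corollary~\ref{cor:reduction} or its dual will be
called a \emph{reduction} of $(\beta,\gamma)$.  The next lemma supplies
the vanishing needed in Proposition~\ref{prop:criterion}.

\begin{lemma}\label{lem:embed}
  Let $(R,Q)$ be a very general pair of sheaves, where $R$ is a brick.
  Assume that $\eu{R,K}+\eu{K,Q}\ge0$ for all subsheaves $K\subset R$,
  with strict inequality for $K=R$.  Then $\Ext(R,Q)=0$, and there
  exists $\xi\in\Ext(Q,R)$ such that composition with $\xi$ maps
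  $\Hom(R,Q)$ onto $\Ext(R,R)$.
\end{lemma}
\begin{proof}
  Let $K$ be the kernel of a general map from $R$ to a general sheaf $N$
  of class $[R]+[Q]$.  The cokernel has class $[Q]+[K]$, so
  Lemma~\ref{lem:maps} gives
  \[
  \eu{R,K}+\eu{K,Q}=\eu{R/K,K}-\dim\Ext(R,N).
  \]
  By \eqref{eqn:brick} and the assumption, this forces $K=0$ and
  $\Ext(R,N)=0$.  The condition $\Ext(R,N)=0$ therefore defines a dense
  open substack of $\cE([R],[Q])$.  This substack dominates
  $\cM_{[R]}\times\cM_{[Q]}$, so it contains an extension of our sheaf
  $Q$ by $R$.  Let $\xi$ be its class.
\end{proof}

\section{Canonical forms on Gromov-Witten varieties}\label{sec:forms}

Let $\beta$ and $\gamma$ be effective classes with
$\ext(\beta,\gamma)=0$, and set $\epsilon=\tau^{-1}\gamma$.  Let $V$ be
a general sheaf of class $\beta+\gamma$ and set $Y=\Gr_\beta(V)$.  A
point $y\in Y$ gives a subsheaf $S_y\subset V$ with quotient $Q_y$.  For
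any family $\cS$ of sheaves of class $\beta$ and any $x\in K(\cA)$, we
define a line bundle on the base of the family by
\[
L_x=\det\RHom(x,\cS)^{-1}.
\]
It depends additively on $x$.  On $Y$ we use the universal subsheaf.

\begin{lemma}\label{lem:forms}
  {\rm(a)} For any family $\cS$ over a variety we have
  \[
  \det\RHom(\cS,\cS)\otimes\det\RHom(\cS,V)^{-1}\cong L_{\epsilon-\beta}.
  \]
  In particular, $\omega_Y\cong L_{\epsilon-\beta}$.

  {\rm(b)} Let $y\in Y$ and assume that $\Ext(A,S_y)=0$.  Then the
  Pl\"ucker coordinates of $\Hom(A,S_{y'})\subset\Hom(A,V)$, defined for
  $y'$ near $y$, extend to global sections of $L_{[A]}$.  Similarly, if
  $\Ext(Q_y,\tau D)=0$, then those of
  $\Hom(Q_{y'},\tau D)\subset\Hom(V,\tau D)$ extend to global sections
  of $L_{-[D]}$.  In both cases one of these sections is non-zero at
  $y$, also when the subspace is zero.
\end{lemma}
\begin{proof}
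  Let $Z$ be the base of the family.  Using the tilting bundle we can
  write $[\cS]=\beta+\sigma$, where $\sigma$ is a sum of products of
  classes on $\bX$ with classes of rank zero on $Z$.  A product of two
  classes of rank zero on $Z$ has trivial determinant, so
  $\det\RHom(\sigma,\sigma)$ is trivial.  The left side of (a) is
  therefore
  $\det\RHom(\beta,\sigma)\otimes\det\RHom(\sigma,\gamma)^{-1}$, which
  is $L_{\epsilon-\beta}$ by Serre duality.

  For (b), set $h=\eu{A,\beta}$ and choose a linear map
  $\RHom(A,V)\to\C^h$.  The fiber of the composite
  $\RHom(A,\cS)\to\cO_Y^h$ is a perfect complex of rank zero and
  amplitude $[0,1]$.  The determinant of its differential is a global
  section of $L_{[A]}$.  Near $y$ this is the Pl\"ucker coordinate given
  by the chosen map, and it is non-zero at $y$ for a suitable choice.
  The second statement is dual, since the determinant of
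  $\RHom(V/\cS,\tau D)$ is $L_{[D]}$.
\end{proof}

\begin{defn}
  A \emph{frame} of $(\beta,\gamma)$ is an orthogonal pair $(\cC,\cW)$
  together with classes $a,b\in\cC$ and $c,e\in\cW$ such that
  \[
  \epsilon=a+b+c \qquad\text{and}\qquad \beta=b+c+e.
  \]
  The frame is \emph{terminal} if $\ext(a,b)=\ext(c,e)=0$.
\end{defn}

This notion is self-dual.  The dual frame is $(\tau\cW,\tau\cC)$ with
the classes $(\tau e,\tau c,\tau b,\tau a)$.

\begin{cor}\label{cor:genus}
  If $(\beta,\gamma)$ has a terminal frame, then every component of $Y$
  has positive geometric genus.
\end{cor}
\begin{proof}
  By orthogonality we have $\ext(a,\beta)=0$ and
  $\ext(\gamma,\tau e)=\ext(\epsilon,e)=0$.  Lemma~\ref{lem:forms} shows
  that $\omega_Y\cong L_a\otimes L_{-e}$, and that both factors have
  sections that are non-zero at a general point of any given component.
\end{proof}

\begin{prop}\label{prop:dichotomy}
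  Let $\beta$ and $\gamma$ be classes of vector bundles with
  $\ext(\beta,\gamma)=0$.  Then $(\beta,\gamma)$ has a terminal frame or
  a reduction of positive relative dimension.
\end{prop}
\begin{proof}
  Let $(S,Q)$ be a very general pair of classes $(\beta,\gamma)$, and
  set $E=\tau^{-1}Q$.  All three sheaves are vector bundles.

  \emph{Step 1: Frames exist.}  Set $x=\epsilon-\beta$.  If $x$ is
  effective, take $\cW=0$ and $(a,b,c,e)=(x,\beta,0,0)$.  If $-x$ is
  effective, take $\cC=0$ and $(a,b,c,e)=(0,0,\epsilon,-x)$.  These
  frames are terminal when $\beta=0$ or $\gamma=0$, so we may assume
  that $\beta$ and $\gamma$ have positive ranks.

  In the remaining case $x$ has rank zero.  Then $x=j\delta-e$, where
  $j>0$ and $e$ is a sum of classes of simple sheaves at the points
  $x_i$, in which at least one simple sheaf at each point is missing.
  The simple sheaves that occur can be ordered into an exceptional
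  sequence.  Let $(\cC,\cW)$ be the orthogonal pair in which $\cW$ is
  generated by them, and set $a=j\delta\in\cC$.  All sheaves in $\cW$
  are killed by the ideal of $\{x_1,\dots,x_s\}\subset\bP^1$.  So $S$
  and $E$ have smallest subsheaves $S'$ and $E'$ with quotients in
  $\cW$.  These are vector bundles without non-zero maps to $\cW$, hence
  they lie in $\cC$.  With $b=[S']$ and $c=[E/E']$ we obtain a frame, by
  comparing components in $K(\cC)\oplus K(\cW)$.

  \emph{Step 2: A minimal frame.}  In any frame, $b$ is the class of a
  subsheaf of $S$, so it has finitely many possible values modulo
  $\Z\delta$.  Each of these has at most one lift that satisfies
  $\eu{b,\beta-b}=0$, because $\rk\beta>0$.  The same applies to $a+b$
  and $E$.  We can therefore choose a frame for which $b+c$ is minimal,
  in the partial order defined by effective classes.

  Assume that this frame is not terminal.  If $\ext(c,e)\ne0$, then
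  $\ext(\epsilon,e)\ne0$, and since $E$ is a vector bundle we get
  $\rk e>0$.  By Remark~\ref{rmk:dual} the dual of the following
  argument then applies.  We may thus assume that $\ext(a,b)\ne0$.

  Let $S'\subset S$ be the subsheaf with $S'\in\cC$ and $S/S'\in\cW$,
  and let $Q_1\subset Q$ be the subsheaf with $Q_1\in\tau\cC$ and
  $Q/Q_1\in\tau\cW$.  They are very general of classes $b$ and
  $\tau(a+b)$.  Let $A$ be a very general sheaf of class $a$.  Apply
  Lemma~\ref{lem:quotient} to $(A,S')$ and then
  Lemma~\ref{lem:summands} to the resulting quotient, which is not zero.
  We obtain an exact sequence in $\cC$,
  \[
  0\to S''\to S'\to G=R_1\oplus\dots\oplus R_m\to0,
  \]
  where the $R_i$ are all the indecomposable summands of one class
  $\rho$.  They are bricks, and we have
  \[
  \RHom(S'',G)=0,\qquad \Hom(A,G)=0,\qquad w:=-\eu{a,\rho}>0.
  \]
  Since $\Ext(R_i,R_j)=0$ for $i\ne j$, there are two possibilities.
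  Either $\eu{\rho,\rho}=1$ and all $R_i$ are isomorphic to one
  exceptional sheaf $R$.  Or $\eu{\rho,\rho}\le0$ and
  $\RHom(R_i,R_j)=0$ for $i\ne j$, so that $(m-1)\eu{\rho,\rho}=0$.  In
  both cases each $R_i$ is very general.  Set
  \[
  t=\eu{a+b,\rho}=m\eu{\rho,\rho}-w.
  \]

  \emph{Step 3: We have $t<0$.}  Otherwise $R$ is exceptional, and we
  can form the mutated pair $(\cC^+,\cW^+)$.  The category $\cC^+$
  contains $S''$ as well as the universal extension of $A$ by $R^w$.
  Hence the classes
  \[
  (a+w\rho,\ \ b-m\rho,\ \ c+t\rho,\ \ e+w\rho)
  \]
  form a frame for the mutated pair.  Here $b+c$ has been replaced by
  $b+c-w\rho$, which contradicts minimality.

  \emph{Step 4: An extension class.}  For any subsheaf $K\subset R_i$ we
  have
  \[
  \eu{R_i,K}+\eu{K,Q_1}=-\eu{a+b-\rho,K}
  =-\Big\langle A\oplus S''\oplus\bigoplus_{j\ne i}R_j,\,K\Big\rangle.
  \]
  If $K\ne R_i$, then none of the summands has a non-zero map to $K$, so
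  this number is non-negative.  For $K=R_i$ it equals $1-t$ when $R_i$
  is exceptional and $w$ otherwise, so it is positive.  By applying
  Lemma~\ref{lem:embed} to each pair $(R_i,Q_1)$ we find that
  $\Ext(G,Q_1)=0$, and we obtain $\xi_1\in\Ext(Q_1,G)$ such that
  \begin{equation}\label{eqn:onto}
    \xi_1:\Hom(G,Q_1)\to\Ext(G,G) \quad\text{is surjective.}
  \end{equation}
  Notice also that $\dim\Hom(R_i,Q_1)=-t>0$.  Lift $\xi_1$ to
  $\Ext(Q_1,S')$, extend the result to $\Ext(Q,S')$, and let $\xi$ be
  its image in $\Ext(Q,S)$.

  \emph{Step 5: The reduction.}  Let $\pi$ be the projection onto the
  second component of the pair $(\cW,\tau\cC)$.  Each object $N$ has a
  natural map $N\to\pi N$ whose cone has cohomology in $\cW$.  For
  $N,N'\in\cC$ we get
  \[
  \RHom(N,N')=\RHom(N,\pi N')=\RHom(\pi N,\pi N').
  \]
  In particular $\pi R_i$ is indecomposable, so it is a sheaf shifted by
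  some integer $l$.  We have $l\in\{0,1\}$ because
  $\Hom(R_i,\pi R_i)\ne0$, and $l\in\{-1,0\}$ because
  $\Hom(\pi R_i,Q_1)=\Hom(R_i,Q_1)\ne0$.  Thus $\wt G=\pi G$ is a sheaf.

  Let $u$ be the composite $S\to S/S''\to\pi(S/S'')=\wt G$, with kernel
  $S_0$ and image $F$.  The fiber of $u$ is built from $S''$ and objects
  of $\cW$, so $\RHom(-,\wt G)$ vanishes on it.  Since $S_0$ is a direct
  summand of this fiber, we have $\Hom(S_0,F)=0$.  The subsheaf $S_0$ is
  intrinsically determined by $S$, $A$, the frame, and the class $\rho$,
  so it is canonical.

  Let $0\to\wt G\to Q'\to Q\to0$ be the extension with class $u\xi$.  It
  is the pushout of an extension of $Q$ by $F$.  As
  $\RHom(\tau\cC,\tau\cW)=0$, we have
  \[
  \RHom(\wt G,Q)=\RHom(\wt G,Q_1)=\RHom(G,Q_1).
  \]
  So $\Ext(\wt G,Q)=0$, and the connecting map
  $\Hom(\wt G,Q)\to\Ext(\wt G,\wt G)$ is identified with
  \eqref{eqn:onto}.  We conclude that $\Ext(\wt G,Q')=0$.
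  Proposition~\ref{prop:criterion} and Corollary~\ref{cor:reduction} now
  give a reduction of relative dimension $\eu{F,Q}=\dim\Hom(F,Q)$.  A
  non-zero map $G\to Q_1$ extends to $\wt G$, and the extension is
  non-zero on $u(S')\subset F$.  The relative dimension is therefore
  positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mrc}]
  A vector bundle on $\bX$ is the same as a vector bundle on $\bP^1$
  with a filtration of length $n$ in the fiber at each point $x_i$
  \cite{biswas}.  The bundle $\cO^n$ with the given flags thus defines a
  bundle $V$ on $\bX$.  It is general, because $[\Fl(n)^s/\GL(n)]$ is
  open in $\cM_{[V]}$.  Subbundles of $V$ correspond to subbundles of
  $\cO^n$, that is, to maps $f:\bP^1\to\Gr(k,n)$.  The class of a
  subbundle records $k$, the degree of $f$, and the Schubert cells that
  contain the points $f(x_i)$.  By Kleiman's theorem \cite{kleiman}, the
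  maps that send each $x_i$ to the open cell of $\Omega_i$ are dense in
  $M$.  Up to birational equivalence, the Gromov-Witten varieties are
  therefore exactly the varieties $\Gr_\beta(V)$ for which $\beta$ and
  $\gamma=[V]-\beta$ are classes of vector bundles with
  $\ext(\beta,\gamma)=0$.

  We prove the theorem for all non-empty varieties $Y=\Gr_\beta(V)$, by
  induction on dimension.  Let $y\in Y$ be very general, let $I$ be the
  torsion subsheaf of $Q_y$, and let $V_1\subset V$ be its inverse
  image.  Then $I$ is canonical, and $\Ext(V_1,I)=0$ because $V_1$ is a
  vector bundle.  The duals of Proposition~\ref{prop:criterion} (with
  $G=F$) and Corollary~\ref{cor:reduction} give a reduction from $Y$ to
  $\Gr_{[V_1]}(V)$.  So we may assume that $\beta$ and $\gamma$ are
  classes of vector bundles.  If there is a terminal frame, then we take
  $M'=Y$ and use Corollary~\ref{cor:genus}.  Otherwise
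  Proposition~\ref{prop:dichotomy} gives a reduction to a variety of
  smaller dimension.  All reductions are stably rational maps of
  families over $\Fl(n)^s$, so they restrict to stably rational maps on
  the general members.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
  The components of $M'$ are not uniruled, so $M\dashrightarrow M'$ is
  the maximal rationally connected fibration.  A surjective morphism of
  non-singular projective varieties with rationally connected general
  fibers preserves the cohomology of the structure sheaf
  \cite[Thm.~7.1]{kollar}.  Hence $H^i(M,\cO_M)\cong H^i(M',\cO_{M'})$,
  and this group is non-zero for $i=\dim M'$.  This proves (a) and (b).
  Stable rationality implies rational connectedness, which implies the
  cohomological condition in (c).  That condition implies that $M'$ is a
  single point, so that $M$ is stably rational.
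\end{proof}

\begin{remark}\label{rmk:lagrangian}
  A general intersection of three Schubert varieties in a Lagrangian
  Grassmannian can be rationally connected without being stably
  rational.  Write $\C^{42}=\bigoplus_{j=1}^3(U_j\oplus U_j^*)$ with
  $\dim U_j=7$.  The conditions
  $\dim\Lambda\cap(U_1+\dots+U_j)\ge6j$ and
  $\dim\Lambda\cap(U_1^*+\dots+U_j^*)\ge j$, for $1\le j\le3$, define
  two opposite Schubert varieties in $\LG(21,42)$.  Their intersection
  consists of the subspaces $\bigoplus(\ell_j^\perp\oplus\ell_j)$ given
  by lines $\ell_j\subset U_j^*$.  Now require that $\Lambda$ meets a
  general isotropic subspace $N$ of dimension $7$.  The result is the
  subvariety of $\bP(N)$ on which the pairings of the $U_j$ and $U_j^*$
  components vanish.  Any three quadratic forms on $N$ arise in this
  way.  We obtain a general intersection of three quadrics in $\bP^6$,
  which is a Fano threefold.  The very general one is not stably
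  rational \cite{hassett.tschinkel}.
\end{remark}

\section{Minimal models of Gromov-Witten varieties}\label{sec:minimal}

We keep the notation of section~\ref{sec:forms}, with $V$ very general.
By an \emph{Iitaka fiber} of $Y$ we mean a very general fiber of the
Iitaka fibration of one of its components.  Call a variety
\emph{$K$-trivial} if it is birational to a projective variety with
canonical singularities and trivial canonical bundle.  We start with a
special case.

\begin{prop}\label{prop:onesided}
  Assume that $\epsilon-\beta$ is the class $a$ of a sheaf $A$ such that
  $\RHom(A,S)=0$ for general $S\in\cM_\beta$.  Then the Iitaka fibers of
  $Y$ are $K$-trivial.
\end{prop}
\begin{proof}
  Choose the tilting bundle $T$ so that $\Ext(T,-)$ vanishes on $A$,
  $V$, and all the sheaves $S_y$.  Set $\Lambda=\End(T)$.  The
  equivalence $\RHom(T,-)$ identifies $\Lambda$-modules with the objects
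  $N\oplus B[1]$ for which $N$ and $B$ are sheaves with
  $\Ext(T,N)=\Hom(T,B)=0$.  Set $\theta=\eu{a,-}$.  A module of class
  $\beta$ is \emph{semistable} if $\theta\le0$ on its submodules.  By
  King's theorem \cite{king}, this holds if and only if some
  semi-invariant of weight $m\theta$, with $m>0$, does not vanish on the
  module.  Such a semi-invariant defines a section of $L_a^m$ for any
  family of modules.  The resolution of $A$ from Lemma~\ref{lem:present}
  gives a determinantal semi-invariant, which shows that the general
  $S_y$ is semistable.

  Let $\cP$ be the moduli space of pairs $(N,\varphi)$, where $N$ is a
  semistable module of class $\beta$ and $\varphi:N\to V$ is a
  homomorphism such that $\theta<0$ on all non-zero submodules of
  $\ker\varphi$.  This is a framed moduli space in the sense of
  \cite{engel.reineke}.  It is a closed subscheme of a fine moduli space
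  of stable representations of the quiver of $\Lambda$ with one added
  sink.  This quiver has no oriented cycles, so $\cP$ is projective
  \cite{king}.  A summand $B[1]$ of $N$ satisfies $\theta(B[1])=0$ and
  $\Hom(B[1],V)=0$, so it is zero.  Thus $N$ is a sheaf at every point
  of $\cP$.  The dense open subset $Y^\circ\subset Y$ where $S_y$ is
  semistable is also open in $\cP$.  Let $Y^+\subset\cP$ be the closure
  of a component of $Y^\circ$, and let $Z$ be the normalization of
  $Y^+$.

  By Lemma~\ref{lem:present}, $\cP$ is open in the zero scheme of a
  section of the vector bundle $\cN=\Hom(T_1,V)$ on the smooth stack
  $\cB=[(U\times\Hom(T_0,V))/H]$.  This section is transversal along
  $Y^\circ$, because $\Ext(S_y,Q_y)=0$.  Let $r$ be the rank of $\cN$.
  The map from the Koszul complex of the section to $\cO_{Y^+}$ induces
  a map
  \[
  \omega_{Y^+}=\mathcal{E}xt^r(\cO_{Y^+},\omega_\cB)\longrightarrow
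  (\omega_\cB\otimes\det\cN)|_{Y^+}
  \]
  that is an isomorphism on $Y^+\cap Y^\circ$.  Its target is $L_a$ by
  Lemma~\ref{lem:forms}(a).  Composing with the trace of the
  normalization gives an injection $\omega_Z\to L_a|_Z$.

  The semi-invariants of a sufficiently divisible weight $m\theta$
  generate $L_a^m$ on $Z$, so they define a morphism from $Z$ to a
  projective space.  Let $\Phi$ be a component of a general fiber of
  this morphism.  It is a normal projective variety on which $L_a$ is
  torsion, so $-K_\Phi$ is $\mathbb Q$-linearly equivalent to an
  effective divisor.  On the other hand, the components of $Y$ have
  positive geometric genus by Lemma~\ref{lem:forms}.  So a resolution of
  $\Phi$ carries a non-zero regular form of top degree.  The divisor of
  this form on $\Phi$ is effective, and must therefore be zero.  It
  follows that $\omega_\Phi$ is trivial and that $\Phi$ has canonical
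  singularities.  On $Y$ our semi-invariants are sections of
  $\omega_Y^m$.  They define a rational map whose fibers have Kodaira
  dimension zero, so its Stein factorization is the Iitaka fibration.
\end{proof}

The next lemma is the birational transformation mentioned in the
introduction.  It exchanges an injection $N\to W$ for a surjection
$W\to\tau N$.

\begin{lemma}\label{lem:flop}
  Let $c$ and $g$ be effective classes with $\hom(c,g)=\ext(c,g)=0$, and
  set $\mu=c+\tau c+g$.  Then $\cE(c,\tau c+g)$ and $\cE(c+g,\tau c)$
  are birational over $\cM_\mu$.
\end{lemma}
\begin{proof}
  Let $\Theta\subset\cM_c\times\cM_\mu$ be the reduced, locally closed
  substack of pairs $(N,W)$ such that $\dim\End(N)$ is minimal and
  $\dim\Hom(N,W)=\dim\End(N)$.  Since $\eu{c,\mu}=0$, the space
  $\Hom(W,\tau N)=\Ext(N,W)^*$ has the same dimension.  The existence of
  an injection $N\to W$ defines an open substack
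  $\Theta'\subset\Theta$, on which the image of the injection is unique.
  Hence an open substack of $\cE(c,\tau c+g)$ maps bijectively to
  $\Theta'$.  In the same way, an open substack of $\cE(c+g,\tau c)$
  maps bijectively to the open substack $\Theta''\subset\Theta$ where
  there is a surjection $W\to\tau N$.  It is enough to show that
  $\Theta'\cap\Theta''\ne\emptyset$.

  Assume first that $g=0$ and that the general sheaf of class $c$ is a
  brick.  Let $\cB\subset\cM_c\times\cM_\mu$ be the open substack where
  $N$ is a brick, and let $\Delta\subset\cB$ be the locus where
  $\Hom(N,W)\ne0$.  This locus is not empty, and it is the zero set of a
  determinant.  By Lemma~\ref{lem:maps}, the non-zero maps $N\to W$ with
  kernel of class $\kappa$ form a stack of dimension
  \[
  \dim\cB-\eu{\kappa,\tau c+\kappa}=\dim\cB+\eu{c-\kappa,\kappa}.
  \]
  This is $\dim\cB$ if $\kappa=0$, and it is smaller otherwise by
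  \eqref{eqn:brick}.  Maps can be rescaled, so it follows that $\Delta$
  is a divisor, at whose general points $\Hom(N,W)$ is spanned by one
  injection.  Dually, $\Hom(W,\tau N)$ is spanned by one surjection at
  these points.  So the general point of $\cE(c,\tau c)$ maps to
  $\Theta'\cap\Theta''$.

  In the general case, let $\rho_1,\dots,\rho_l$ be the classes of the
  indecomposable summands of a very general sheaf of class $c$.  Choose
  independent general points $N_i\subset W_i$ of the stacks
  $\cE(\rho_i,\tau\rho_i)$ and a general sheaf $G$ of class $g$.  Set
  $N=\bigoplus N_i$ and $W=G\oplus\bigoplus W_i$.  For $i\ne j$,
  Lemma~\ref{lem:summands} gives
  $\hom(\rho_j,\tau\rho_i)=\ext(\rho_i,\rho_j)=0$, so
  $\Hom(N_j,W_i)=\Hom(N_j,N_i)$.  Together with the first case this
  shows that $(N,W)\in\Theta'\cap\Theta''$.
\end{proof}

\begin{lemma}\label{lem:leaf}
  Let $\beta$ and $\gamma$ be non-zero classes of vector bundles, and
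  assume that $(\beta,\gamma)$ has a terminal frame with $\eu{a,b}>0$ or
  $\eu{c,e}>0$.  Then there are classes $\beta'$ and $\gamma'$ of vector
  bundles with $\ext(\beta',\gamma')=0$, such that each Iitaka fiber of
  $Y$ is birational to an Iitaka fiber of $\Gr_{\beta'}(V')$, for a very
  general sheaf $V'$ of class $\beta'+\gamma'$.  Furthermore, either
  $\gamma'=\gamma$ and $\rk\beta'<\rk\beta$, or $\beta'=\beta$ and
  $\gamma-\gamma'$ is effective and non-zero.
\end{lemma}
\begin{proof}
  Fix very general sheaves $A$ and $D$ of classes $a$ and $e$.  Let
  $y\in Y$ be very general, set $S=S_y$ and $Q=Q_y$, and let $\Phi$ be
  the Iitaka fiber through $y$.  The ratio of any two sections of
  $\omega_Y^m=L_a^m\otimes L_{-e}^m$ is constant on $\Phi$, provided
  that the denominator is non-zero at $y$.  Both $L_a$ and $L_{-e}$ have
  sections that are non-zero at $y$, so the same holds for $L_a^m$ and
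  for $L_{-e}^m$.

  Assume that $\eu{a,b}>0$, so that $\Hom(A,S)\ne0$.  If $A'$ is an
  iterated extension of copies of $A$, then $\Ext(A',S)=0$.  By
  Lemma~\ref{lem:forms}(b), the subspace
  $\Hom(A',S_{y'})\subset\Hom(A',V)$ is constant for $y'\in\Phi$ near
  $y$.  Let $S_1\ne0$ be the sum of the images of all maps from such
  sheaves $A'$ to $S$.  It follows that $S_1\subset S_{y'}$ for all
  $y'\in\Phi$.  The sheaf $S_1$ is a quotient of a single sheaf $A'$.
  As $\Ext(A,A')\to\Ext(A,S_1)$ is surjective, any map $A\to S/S_1$
  lifts to a map to $S$ from an extension of $A$ by $A'$, so it is zero.
  Thus $S_1$ is canonical.

  The assignment $y\mapsto S_1\subset V$ is a rational map on $Y$ that
  is constant on Iitaka fibers.  Let $Y_1$ be the component through $y$
  of its fiber.  Pluricanonical forms on $Y$ restrict to pluricanonical
  forms on a resolution of $Y_1$, and $\Phi\subset Y_1$ has Kodaira
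  dimension zero.  So $\Phi$ is an Iitaka fiber of $Y_1$.  Near $y$ we
  have $Y_1=\Gr_{[S/S_1]}(V/S_1)$, with tangent space $\Hom(S/S_1,Q)$.

  Apply Lemma~\ref{lem:quotient} to $(\tau^{-1}Q,S/S_1)$, with
  $\cC=\cA$.  We obtain a canonical subsheaf $S_2/S_1$ such that
  $\Hom(S_2/S_1,Q)=0$ and $\Ext(S/S_2,Q)=0$.  Every non-zero subsheaf of
  $S/S_2$ has a non-zero map to $Q$, so $S/S_2$ is a vector bundle.  Set
  $\beta'=[S/S_2]$ and $V'=V/S_2$.  Then $\Gr_{\beta'}(V')$ is smooth at
  $y$ with the same tangent space as $Y_1$, so it agrees with $Y_1$ near
  $y$.  Since $S_1$ and $S_2/S_1$ are canonical, $S/S_2\subset V'$ is a
  very general point of $\cE(\beta',\gamma)$.  This proves the lemma
  when $\eu{a,b}>0$.

  The case $\eu{c,e}>0$ is dual.  Let $Q_1\subsetneq Q$ be the common
  kernel of all maps from $Q$ to iterated extensions $D'$ of copies of
  $\tau D$.  One point needs a different argument, since $Q/Q_1$ need
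  not embed in a single $D'$.  As $\Hom(D,Q/Q_1)$ has finite dimension,
  we can choose $Q/Q_1\to D'$ so that $\Hom(D,Q/Q_1)\to\Hom(D,D')$ is
  injective.  Then $\Ext(D',\tau D)\to\Ext(Q/Q_1,\tau D)$ is surjective,
  and $\Hom(Q_1,\tau D)=0$ follows as above.  The dual of
  Lemma~\ref{lem:quotient} is applied to $(\tau S,Q_1)$, which is
  allowed because $\rk S>0$.  It gives a subsheaf $Q_2\subset Q_1$, and
  we take $\gamma'=[Q_2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iitaka}]
  Both assertions spread out from the geometric generic member of a
  family, so we may assume that the flags are very general.  Then $M$ is
  birational to $Y=\Gr_\beta(V)$, where $\beta$ and $\gamma$ are classes
  of vector bundles.  Since $Y$ is not uniruled, $(\beta,\gamma)$ has a
  terminal frame by Proposition~\ref{prop:dichotomy}.

  We first show that the Iitaka fibers are $K$-trivial.  This is clear
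  if $\beta=0$ or $\gamma=0$.  If Lemma~\ref{lem:leaf} applies, replace
  $(\beta,\gamma)$ by $(\beta',\gamma')$.  The new variety is again not
  uniruled, so the new pair has a terminal frame.  This can be repeated
  only finitely many times.  Otherwise $\beta$ and $\rk\gamma$ would
  eventually be constant while $\gamma$ kept decreasing, which
  contradicts $\eu{\beta,\gamma}\ge0$.  We may therefore assume that our
  terminal frame satisfies $\eu{a,b}=\eu{c,e}=0$.

  Set $g=e+\tau a+\tau b$.  We have $\hom(c,g)=\ext(c,g)=0$, because
  $\RHom(\cW,\tau\cC)=0$.  Using the orthogonal pairs $(\cC,\cW)$,
  $(\cW,\tau\cC)$, and $(\tau\cC,\tau\cW)$ together with
  Lemma~\ref{lem:flop}, we obtain birational equivalences over
  $\cM_{\beta+\gamma}$:
  \[
  \begin{split}
    \cE(\beta,\gamma) &\ \sim\ \cE(b,\,c+e,\,\tau a+\tau b,\,\tau c)
    \ \sim\ \cE(b,\,c+g,\,\tau c)\\
    &\ \sim\ \cE(b,\,c,\,\tau c+g)\ \sim\ \cE(b+c,\,\tau c+g).
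  \end{split}
  \]
  So $Y$ is birational to $\Gr_{b+c}(V)$.  For this variety the class
  $\epsilon-\beta$ is replaced by
  \[
  \tau^{-1}(\tau c+g)-(b+c)=a+\tau^{-1}e.
  \]
  If $A$, $N$, and $D$ are general sheaves of classes $a$, $b+c$, and
  $e$, then $\RHom(A,N)=0$ and $\RHom(N,D)=0$.  Serre duality gives
  $\RHom(A\oplus\tau^{-1}D,N)=0$, so Proposition~\ref{prop:onesided}
  shows that the Iitaka fibers are $K$-trivial.

  A projective variety with canonical singularities and trivial
  canonical bundle has a good minimal model, namely a
  $\mathbb Q$-factorial terminalization \cite{bchm}.  Lai \cite{lai}
  proved that a non-singular projective variety of non-negative Kodaira
  dimension has a good minimal model whenever the general fiber of its
  Iitaka fibration has one.  The theorem follows.
\end{proof}

\end{document}
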